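# MULTI-PEAK SOLUTIONS OF DEGENERATE ELLIPTIC EQUATIONS WITHOUT PENALIZATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Giacomini and Squassina on multi-peak solutions of quasilinear equations with natural growth. We work with the unmodified energy, on a set described by one integral for each well and by the size of the tail. Neither penalization nor nonsmooth critical point theory is needed. For the $p$-Laplacian the argument covers every $1<p<N$.

## 1. Introduction and main results

Fix $N\ge3$ and a smooth, possibly unbounded, domain $\Omega\subseteq\mathbb R^N$. Solutions of $-\varepsilon^2\Delta u+V(x)u=f(u)$ which concentrate as $\varepsilon\to0$ have been studied since the work of Floer and Weinstein [13]. Solutions with a peak in each of several degenerate wells of $V$ were found by Gui [15] and by del Pino and Felmer [11], and for very general $f$ by Byeon and Jeanjean [5, 6]. For quasilinear versions of Gui's result see [1, 2]. Giacomini and Squassina [14] treated degenerate operators whose coefficients also depend on $u$. Our purpose is to give a simpler proof of their theorem.

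Let $V\in C(\mathbb R^N)$, let $\Lambda_1,\dots,\Lambda_k\subset\Omega$ be pairwise disjoint compact sets, and let $x_i\in\Lambda_i$. We suppose that

$$V\ge\alpha>0\quad\text{in }\mathbb R^N,\tag{1}$$

$$V(x_i)=\min_{\Lambda_i}V<\min_{\partial\Lambda_i}V,\qquad i=1,\dots,k,\tag{2}$$

and we write

$$\mathscr M_i:=\{x\in\Lambda_i:V(x)=V(x_i)\}.\tag{3}$$

Throughout, $1<p<N$ and $p^*=Np/(N-p)$. The space $W_V(\Omega)$ consists of the $u\in W_0^{1,p}(\Omega)$ for which $\|u\|_{W_V}^p:=\int_\Omega(|Du|^p+V|u|^p)$ is finite. We begin with the model case.

**Theorem 1.1.** *Suppose that (1) and (2) hold and $p<q<p^*$. For all small $\varepsilon>0$ there are $u_\varepsilon\in W_V(\Omega)\cap C^{1,\beta}_{\rm loc}(\Omega)$ and points $x_{\varepsilon,i}\in\Lambda_i$, $i=1,\dots,k$, such that:*

*(a) $u_\varepsilon$ solves weakly*

$$-\varepsilon^p\Delta_pu+V(x)u^{p-1}=u^{q-1},\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega;\tag{4}$$

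*(b) with constants $0<\sigma<\sigma'$ independent of $\varepsilon$,*

$$\sigma<u_\varepsilon(x_{\varepsilon,i})=\max_{\Lambda_i}u_\varepsilon<\sigma',\qquad\lim_{\varepsilon\to0}\operatorname{dist}(x_{\varepsilon,i},\mathscr M_i)=0;$$

*(c) for every $r>0$, $\|u_\varepsilon\|_{L^\infty(\Omega\setminus\bigcup_iB_r(x_{\varepsilon,i}))}\to0$ as $\varepsilon\to0$;*

*(d) $\|u_\varepsilon\|_{W_V}\to0$ as $\varepsilon\to0$.*

In [14] this is proved when $p\le2$ or $k=1$. We now list the hypotheses of the general result, numbered as in that paper.

Let $f\in C([0,\infty))$ and $F(s)=\int_0^sf$. For some $p<\vartheta\le q<p^*$, suppose that

$$f(s)=o(s^{p-1})\ \text{ as }s\to0^+,\qquad f(s)=o(s^{q-1})\ \text{ as }s\to\infty,\tag{5}$$

$$0<\vartheta F(s)\le f(s)s\quad\text{for }s>0.\tag{6}$$

Let $j(x,s,\xi)$, defined on $\Omega\times[0,\infty)\times\mathbb R^N$, be strictly convex and $p$-homogeneous in $\xi$. It is continuous in $x$ and $C^1$ in $(s,\xi)$, which we understand to mean that $j$, $j_s$ and $j_\xi$ are continuous. For some $c_0,\nu,R>0$ and $0<\gamma<\vartheta-p$, suppose that

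$$|j_s|\le c_0|\xi|^p,\qquad|j_\xi|\le c_0|\xi|^{p-1},\tag{7}$$

$$j\ge\nu|\xi|^p,\tag{8}$$

$$sj_s\le\gamma j,\tag{9}$$

$$j_s\ge0\quad\text{for }s\ge R.\tag{10}$$

Hypothesis (11) is that, for each $z\in\Omega$, the positive solution in $W^{1,p}(\mathbb R^N)$ of

$$-\operatorname{div}j_\xi(z,u,Du)+j_s(z,u,Du)+V(z)u^{p-1}=f(u)\tag{11}$$

is unique up to translations. The last hypothesis is

$$j(x_i,s,\xi)\le j(x,s,\xi)\quad\text{for all }x\in\Lambda_i\text{ and all }s,\xi.\tag{12}$$

**Theorem 1.2.** *Suppose that (1), (2) and (5)–(12) hold. For all small $\varepsilon>0$ the problem*

$$\begin{cases}-\varepsilon^p\operatorname{div}j_\xi(x,u,Du)+\varepsilon^pj_s(x,u,Du)+V(x)u^{p-1}=f(u)&\text{in }\Omega,\\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega\end{cases}\tag{$P_\varepsilon$}$$

*has a bounded, locally Hölder continuous weak solution $u_\varepsilon\in W_V(\Omega)$, and there are points $x_{\varepsilon,i}\in\Lambda_i$ for which (b), (c) and (d) hold. Hypothesis (11) may be omitted if $j$ does not depend on $s$.*

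*Moreover $u_\varepsilon\in C^{1,\beta}_{\rm loc}(\Omega)$ under the usual structure conditions for gradient regularity: $j_\xi$ is $C^1$ for $\xi\ne0$ and, for $s$ in any bounded set, there is $\lambda>0$ with*

$$j_{\xi\xi}\ge\lambda|\xi|^{p-2}\,\mathrm{Id},\qquad|\xi||j_{\xi\xi}|+|j_{\xi x}|+|j_{\xi s}|\le\lambda^{-1}|\xi|^{p-1}.\tag{13}$$

This is [14, Theorem 1.2], with one correction. There the $C^{1,\beta}$ regularity is deduced from [12, 23], but the conditions (13) are not listed. With no condition of this kind the regularity assertion is false, as Example 6.3 shows. We use (13) for nothing else. We never use (9), and (6) serves only to make the constraint set in Section 3 nonempty.

The proof in [14] involves two penalizations, auxiliary Mountain-Pass problems around the wells, a limit equation with a discontinuous nonlinearity, and a nonsmooth Pucci–Serrin identity. The arguments closest to ours are the semilinear ones of [6] and of Cingolani, Jeanjean and Tanaka [8]. They deform a penalized functional near a set of approximate solutions, and rely on the compactness and uniform exponential decay of families of limit solutions.

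We need none of these ingredients. We ask only that the integral of $F(u)-V|u|^p/p$ over each rescaled well be close to an explicit number $b_i$, and that the tail of $u$ be small. If these integrals equal $b_i$, then moving part of $u$ into the tail saves energy at second order and costs energy at first order (Lemma 4.1). This observation replaces the penalizations. Since the wells are compact, local convergence of Palais–Smale sequences is then enough.

Several ideas are borrowed. Confining a flow by a gradient bound on an annular region is a standard multi-bump device [9], which was combined with dilations in [5, 6]. The role of dilations comes from [4, 17]. Lower energy bounds in terms of a quantity measuring the dilation appear in [7, 8], and cutting along a shell of small energy is also used in [8]. The minimization in Section 3 follows [4, 19]; for general $j$ it was solved by a different argument in [16]. Exponential test functions are classical for natural growth problems, see [3, 14].

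The paper is organized as follows:

- Section 2 contains the variational setting and the compactness lemma;
- Section 3 bounds from below the energy of the solutions of (11);
- Section 4 contains the energy estimates and produces the critical point;
- Section 5 completes the proofs of the theorems;
- Section 6 states the classical results that we quote.

**Notations.** Functions are extended by zero outside their domain, $\|\cdot\|_p$ is the $L^p$ norm, and $B_r=B_r(0)$. The letter $C$ denotes constants independent of $\varepsilon$.

## 2. Variational setting and local compactness

For $s\le0$ we put $f(s)=0$, $j(x,s,\xi)=j(x,0,\xi)$ and $j_s=0$. By homogeneity, (7) and (8), there is $M>0$ with

$$j_\xi\cdot\xi=pj\ge p\nu|\xi|^p,\qquad|j_s|\le M\,j_\xi\cdot\xi.\tag{14}$$

By (5), both for $r=q$ and for $r=p^*$,

$$|f(s)|\le\tfrac\alpha2|s|^{p-1}+C|s|^{r-1},\qquad|F(s)|\le\tfrac\alpha{2p}|s|^p+C|s|^r.\tag{15}$$

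We work in the variable $y=x/\varepsilon$. Set

$$\|u\|_E^p:=\int_E\big(|Du|^p+V(\varepsilon y)|u|^p\big),\qquad\|u\|:=\|u\|_{\mathbb R^N},$$

and $X_\varepsilon:=\{u\in W_0^{1,p}(\Omega/\varepsilon):\|u\|<\infty\}$. On $X_\varepsilon$ consider the continuous functionals

$$A_\varepsilon(u):=\int j(\varepsilon y,u,Du),\qquad G_\varepsilon(u):=\int\Big(F(u)-\frac1pV(\varepsilon y)|u|^p\Big),\qquad I_\varepsilon:=A_\varepsilon-G_\varepsilon.$$

Replacing $\varepsilon y$ by a fixed $z\in\Omega$ gives a norm and functionals $A^z,G^z,I^z$ on $W^{1,p}(\mathbb R^N)$. We drop the index in statements valid for both families. We write $G(u;E)$ when the integral is restricted to $E$.

By (7), $I$ can be differentiated along every *bounded* $\varphi$ in its space:

$$I'(u)\varphi=\int\Big(j_\xi\cdot D\varphi+j_s\varphi+V|u|^{p-2}u\varphi-f(u)\varphi\Big).$$

For fixed $\varphi$ this is continuous in $u$. The jump of $j_s$ at $s=0$ is harmless, because $|j_s|\le c_0|\xi|^p$ and $Du=0$ a.e. on $\{u=0\}$. We set

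$$\|I'(u)\|_*:=\sup\{I'(u)\varphi:\ \varphi\text{ bounded},\ \|\varphi\|\le1\}\in[0,\infty],$$

and call $u$ a *critical point* if $\|I'(u)\|_*=0$.

By (15) and the Sobolev inequality,

$$G(u)\le C\|Du\|_p^{p^*}-\frac1{2p}\int V|u|^p.\tag{16}$$

Hence, by (8), there are $a_0,\kappa>0$, independent of $\varepsilon$, such that

$$A(u)\le a_0\quad\Longrightarrow\quad I(u)\ge\kappa\|u\|^p.\tag{17}$$

Summing the Sobolev inequality over the unit lattice cubes $Q$ which meet a set $E$ gives

$$\int_E|u|^q\le C\sup_Q\|u\|_{L^q(Q)}^{q-p}\sum_Q\|u\|_Q^p.\tag{18}$$

Together with (15), this yields the usual *non-vanishing property*: if $\|u_n\|$ is bounded and $\inf_nG(u_n;E_n)>0$, there are $y_n\in E_n$ such that no subsequence of $u_n(\cdot+y_n)$ tends to $0$ in $L^q_{\rm loc}$.

**Lemma 2.1.** *Let $\|u\|\le C_0$, let $E\neq\emptyset$ be measurable and let $m\ge1$ be an integer. There is a $1$-Lipschitz function $\chi:\mathbb R^N\to[0,1]$, equal to $1$ on $E$ and to $0$ where $\operatorname{dist}(\cdot,E)\ge m$, such that $v=\chi u$ and $w=u-v$ satisfy*

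$$\|w\|\le C\|u\|_{\mathbb R^N\setminus E},\qquad|\Phi(u)-\Phi(v)-\Phi(w)|\le C/m.$$

*Here $\Phi$ is any of $A$, $I$, $G(\cdot\,;E')$ with $E'$ measurable, and $C$ depends only on $C_0$ and the data.*

*Proof.* On one of the $m$ shells $\{l<\operatorname{dist}(\cdot,E)<l+1\}$, $0\le l<m$, the integral of $|Du|^p+V|u|^p+|u|^q$ is at most $C/m$. Take $\chi=\min\{1,(l+1-\operatorname{dist}(\cdot,E))^+\}$. The integrand of $\Phi(u)-\Phi(v)-\Phi(w)$ vanishes a.e. off that shell. On the shell it is bounded by $C(|Du|^p+V|u|^p+|u|^q)$. The bound on $w$ follows from $|D\chi|\le1$ and (1). □

We call this *cutting $u$ around $E$ with width $m$*. Suppose that a bounded sequence $u_n$ converges to $u$ locally, in $L^p$ or in the norm $\|\cdot\|$. If the integers $r_n\to\infty$ grow slowly enough, the norm of $u_n-u$ on $B_{2r_n}$ tends to zero. Cutting $u_n$ around $B_{r_n}$ with width $r_n$ then gives $v_n\to u$ *globally* in the same norm.

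**Lemma 2.2.** *Let $u\ne0$ be a critical point of $I$ with $\|u\|\le C_0$. Then $u$ is positive and locally Hölder continuous in its domain, and*

$$\|u\|_{L^\infty(B_1(y))}\le C\|u\|_{L^p(B_2(y))}\quad\text{for all }y\in\mathbb R^N,\tag{19}$$

*where $C$ depends only on $C_0$ and the data.*

*Proof.* Testing with $\min\{u^-,1\}$ gives $u\ge0$. Let $g(s)=e^{M\min\{s,R\}}$ and $g_l(s)=\min\{ls,1\}g(s)$. By (10) and (14),

$$g_l'(u)\,j_\xi\cdot Du+g_l(u)\,j_s\ge0\quad\text{a.e.}$$

Since $g_l(0)=0$, we may test with $g_l(u)\varphi$ for any $0\le\varphi\in C_c^\infty(\mathbb R^N)$. Letting $l\to\infty$ we get

$$-\operatorname{div}\big(g(u)j_\xi\big)\le C(1+u^{q-p})\,u^{p-1}\quad\text{in }\mathscr D'(\mathbb R^N).$$

The function $u^{q-p}$ is bounded in $L^{p^*/(q-p)}$, and $p^*/(q-p)>N/p$. Thus (19) follows from Theorem 6.1(a). The other assertions then follow from Theorem 6.1(b) and connectedness. □

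**Lemma 2.3.** *Let $u_n\in X_{\varepsilon_n}$, with $\|u_n\|$ bounded and $\|I_{\varepsilon_n}'(u_n)\|_*\to0$. Suppose that either*

*(i) $\varepsilon_n=\varepsilon$ and $y_n=0$ for all $n$, or*

*(ii) $\varepsilon_n\to0$ and $\varepsilon_ny_n\to z\in\Omega$.*

*Then a subsequence of $u_n(\cdot+y_n)$ converges in $W^{1,p}_{\rm loc}(\mathbb R^N)$ to a critical point of $I_\varepsilon$ in case (i), and of $I^z$ in case (ii).*

*Proof.* Denote the translates again by $u_n$. We may assume that $u_n\to u$ weakly in $W^{1,p}(\mathbb R^N)$, in $L^p_{\rm loc}$ and a.e. In case (i), $u\in X_\varepsilon$. Fix $K\ge\max\{R,1\}$ and let $T(s)=\min\{s^+,K\}$.

Step I. Test with $u_n-T(u_n)$ truncated at heights $\pm l$, and let $l\to\infty$. The terms containing $j_s$ and $V$ are nonnegative, so

$$p\nu\|D(u_n-T(u_n))\|_p^p\le C\int_{\{u_n>K\}}u_n^q+o(1)\le CK^{q-p^*}+o(1).\tag{20}$$

Step II. We show that $\xi_n:=DT(u_n)$ converges to $\xi:=DT(u)$ in $L^p_{\rm loc}$. Put

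$$e_n=T(u_n)-T(u),\qquad a_n(\cdot)=j_\xi(\varepsilon_n(y+y_n),u_n,\cdot),\qquad\phi(t)=\operatorname{sign}(t)\,\frac{e^{M|t|}-1}M.$$

Then $\phi'-M|\phi|=1$, and $\phi(e_n)\to0$ boundedly and a.e. Testing with $\eta\phi(e_n)$, where $0\le\eta\in C_c^\infty(\mathbb R^N)$, therefore gives

$$\int\eta\,\big[\phi'(e_n)\,a_n(Du_n)\cdot(\xi_n-\xi)+j_s\,\phi(e_n)\big]=o(1).$$

Let $E_n=\{0<u_n<K\}$. Outside $E_n$ we have $\xi_n=0$ and $j_s\phi(e_n)\ge0$. Moreover $\xi\mathbf 1_{\mathbb R^N\setminus E_n}\to0$ in $L^p$, because $\xi=0$ a.e. outside $\{0<u<K\}$. On $E_n$ we have $Du_n=\xi_n$ and we use (14). It follows that

$$\int\eta\,\big[\phi'(e_n)\,a_n(\xi_n)\cdot(\xi_n-\xi)-M|\phi(e_n)|\,a_n(\xi_n)\cdot\xi_n\big]\le o(1).$$

Since $\phi(e_n)\xi\to0$ in $L^p$, this says that $\int\eta\,a_n(\xi_n)\cdot(\xi_n-\xi)\le o(1)$. Now $\eta\,a_n(\xi)$ converges in $L^{p'}$ and $\xi_n\rightharpoonup\xi$ in $L^p$. Hence

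$$\Delta_n:=\big(a_n(\xi_n)-a_n(\xi)\big)\cdot(\xi_n-\xi)\ge0$$

tends to zero in $L^1_{\rm loc}$. By Young's inequality, $|\xi_n|^p\le C(\Delta_n+|\xi|^p)$. So $|\xi_n|^p$ is locally equi-integrable. Along any subsequence for which $\Delta_n\to0$ a.e., the vectors $\xi_n(y)$ are bounded for a.e. $y$, and by strict convexity their only limit point is $\xi(y)$. Vitali's theorem proves the claim.

As $K$ is arbitrary, (20) now gives $u_n\to u$ in $W^{1,p}_{\rm loc}(\mathbb R^N)$. We can therefore pass to the limit in the equation for bounded test functions with bounded support. A cut-off at infinity removes the restriction on the support. □

## 3. The energy of the limit solutions

Let $\tau:=1-p/N$. The dilation $u\mapsto u(t^{-1/N}\cdot)$ multiplies $A^z$ by $t^\tau$ and $G^z$ by $t$. By (6), $F(s)/s^p\to\infty$ as $s\to\infty$, so $G^z$ takes positive values. Thus

$$S_z:=\inf\{A^z(u):G^z(u)=1\}$$

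is finite, and it is positive by (16). By dilation,

$$A^z(u)\ge S_z\big(G^z(u)^+\big)^\tau\quad\text{for all }u\in W^{1,p}(\mathbb R^N).\tag{21}$$

Hypothesis (11) is used only to obtain the following Pohozaev identity.

**Lemma 3.1.** *Suppose that (11) holds, or that $j$ does not depend on $s$. Then every critical point $U\ne0$ of $I^z$ satisfies*

$$\tau A^z(U)=G^z(U).\tag{22}$$

*Proof.* We omit the index $z$. Assume first (11). By Lemma 2.2, it is enough to find one nontrivial critical point satisfying (22).

Let $G(u_n)=1$ and $A(u_n)\to S$. The sequence is bounded by (16). By non-vanishing we may assume, after translations, that $u_n\to U\ne0$ weakly in $W^{1,p}$ and in $L^p_{\rm loc}$. Cutting around slowly growing balls, write $u_n=v_n+w_n$ with $v_n\to U$ in $L^p$. Then $v_n\to U$ also in $L^q$, weakly in $W^{1,p}$ and, along a subsequence, a.e. Hence $G(v_n)\to t:=G(U)$ and $G(w_n)\to1-t$. Integrating

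$$j(v_n,Dv_n)\ge j(v_n,DU)+j_\xi(v_n,DU)\cdot D(v_n-U)$$

gives $\liminf A(v_n)\ge A(U)$. Therefore, by (21),

$$S\ge A(U)+S\big((1-t)^+\big)^\tau.$$

Since $A(U)>0$, we get $t>0$. Then (21) yields $1\ge t^\tau+((1-t)^+)^\tau$, which forces $t=1$. So $U$ gives equality in (21).

Dilate $U$ so that $G(U)=(\tau S)^{N/p}$, that is, $\tau S\,G(U)^{\tau-1}=1$. Then (22) holds. Since $U$ minimizes $A-S(G^+)^\tau$ on the whole space, differentiation along a bounded $\varphi$ gives $I'(U)\varphi=0$.

Assume now that $j$ does not depend on $s$, and let $U\ne0$ be any critical point. It is bounded by Lemma 2.2. We use the classical inner variations $U_t(y)=U(y+t\psi(y))$, with $\psi\in C_c^\infty(\mathbb R^N;\mathbb R^N)$. Put $H(s)=F(s)-V(z)s^p/p$. Convexity and the equation give

$$A(U_t)-A(U)\ge\int j_\xi(DU)\cdot D(U_t-U)=\int H'(U)(U_t-U).$$

Both sides vanish at $t=0$ and are differentiable there. For the left side, change variables; for the right side, use $(U_t-U)/t\to\psi\cdot DU$ in $L^p$. The two derivatives must agree, so

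$$\int j_\xi\cdot(D\psi)^{T}DU=\int\big(j-H(U)\big)\operatorname{div}\psi.\tag{23}$$

Take $\psi(y)=\eta(y/r)y$, with $\eta\in C_c^\infty$ equal to $1$ near $0$, and let $r\to\infty$. We obtain $pA(U)=N(A(U)-G(U))$, which is (22). □

For $i=1,\dots,k$ define

$$h_i(t):=S_{x_i}(t^+)^\tau-t,\qquad b_i:=(\tau S_{x_i})^{N/p},\qquad c_i:=h_i(b_i)=\frac{p\,b_i}{N-p},$$

and let $c:=c_1+\dots+c_k$. On $(0,\infty)$ the function $h_i$ is smooth and strictly concave, with its maximum at $b_i$. Since it grows at most linearly,

$$h_i(t)\ge c_i-C(t-b_i)^2\quad\text{for all }t\in\mathbb R.\tag{24}$$

**Corollary 3.2.** *Let $z\in\Lambda_i$ and let $U\ne0$ be a critical point of $I^z$. Then $G^z(U)\ge b_i$ and $I^z(U)\ge c_i$. If $I^z(U)=c_i$, then $G^z(U)=b_i$ and $z\in\mathscr M_i$.*

*Proof.* By (22), $G^z(U)>0$ and $I^z(U)=\frac p{N-p}G^z(U)$. By (12), (21) and (2),

$$G^z(U)=\tau A^z(U)\ge\tau A^{x_i}(U)\ge\tau S_{x_i}G^{x_i}(U)^\tau\ge\tau S_{x_i}G^z(U)^\tau.$$

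The last inequality is strict unless $V(z)=V(x_i)$. All the assertions follow. □

## 4. Energy estimates

By (2) we can fix $r_0>0$ such that the closed $2r_0$-neighbourhood of each $\mathscr M_i$ lies in $\Lambda_i$. Set

$$O_\varepsilon:=\Big\{y\in\mathbb R^N:\operatorname{dist}\Big(\varepsilon y,\bigcup_i\mathscr M_i\Big)>r_0\Big\},\qquad G_{\varepsilon,i}(u):=G_\varepsilon(u;\Lambda_i/\varepsilon),$$

$$\rho_\varepsilon(u):=\max\big\{|G_{\varepsilon,1}(u)-b_1|,\dots,|G_{\varepsilon,k}(u)-b_k|,\ \|u\|_{O_\varepsilon}^p\big\}.$$

We look for a critical point in the closed set

$$\mathscr N_\varepsilon:=\{u\in X_\varepsilon:\ \rho_\varepsilon(u)\le2d,\ I_\varepsilon(u)\le c+1\},$$

where $0<2d<\min\{1,b_1,\dots,b_k\}$. The constants $C$ and $C_0$ below do not depend on $d$. We fix $d$ once and for all, so small that the finitely many requirements on $Cd$ made in this section are met. We always take $\varepsilon\sqrt N<r_0$.

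The unit cubes which meet the complement of $\bigcup_i\Lambda_i/\varepsilon$ lie in $O_\varepsilon$. So (15) and (18) give the first of the estimates

$$\Big|G_\varepsilon(u)-\sum_ib_i\Big|\le Cd,\qquad\|u\|\le C_0\qquad\text{for }u\in\mathscr N_\varepsilon.\tag{25}$$

It follows that $A_\varepsilon=I_\varepsilon+G_\varepsilon$ is bounded on $\mathscr N_\varepsilon$, and then (8) and (16) give the second. In particular, by (15), $\rho_\varepsilon$ is Lipschitz on $\mathscr N_\varepsilon$ with a constant $L$ independent of $\varepsilon$.

**Lemma 4.1.** *If $u\in\mathscr N_\varepsilon$ and $G_{\varepsilon,i}(u)=b_i$ for all $i$, then $I_\varepsilon(u)\ge c-C\varepsilon$.*

*Proof.* Cut $u$ around $\mathbb R^N\setminus O_\varepsilon$ with width $\lfloor r_0/\varepsilon\rfloor$. This gives $u=v_1+\dots+v_k+w$, where $v_i$ is supported in $\Lambda_i/\varepsilon$ and $\|w\|^p\le Cd$. Moreover,

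$$|G_\varepsilon(v_i)-b_i|\le|G_{\varepsilon,i}(w)|+C\varepsilon\le C\|w\|^p+C\varepsilon.$$

By (12) and (2), $A_\varepsilon(v_i)\ge A^{x_i}(v_i)$ and $G^{x_i}(v_i)\ge G_\varepsilon(v_i)$. Hence (21) and (24) give

$$I_\varepsilon(v_i)\ge h_i(G_\varepsilon(v_i))\ge c_i-C\|w\|^{2p}-C\varepsilon.$$

Since $d$ is small, (17) applies to $w$, and

$$I_\varepsilon(u)\ge c+\kappa\|w\|^p-C\|w\|^{2p}-C\varepsilon\ge c-C\varepsilon.\qquad\square$$

**Lemma 4.2.** *Let $\varepsilon_n\to0$ and $u_n\in\mathscr N_{\varepsilon_n}$, with $\limsup I_{\varepsilon_n}(u_n)\le c$ and $\|I_{\varepsilon_n}'(u_n)\|_*\to0$. Then, along a subsequence, $\rho_{\varepsilon_n}(u_n)\to0$, and there are points $y_{n,i}$ and functions $U_i\in W^{1,p}(\mathbb R^N)$ such that*

$$\varepsilon_ny_{n,i}\to z_i\in\mathscr M_i,\qquad u_n-\sum_iU_i(\cdot-y_{n,i})\to0\quad\text{in }W^{1,p}(\mathbb R^N).\tag{26}$$

*Proof.* We have $G_{\varepsilon_n,i}(u_n)\ge b_i-2d>0$. By non-vanishing and Lemma 2.3, along a subsequence there are $y_{n,i}\in\Lambda_i/\varepsilon_n$ such that $\varepsilon_ny_{n,i}\to z_i\in\Lambda_i$ and $u_n(\cdot+y_{n,i})$ converges in $W^{1,p}_{\rm loc}$ to a critical point $U_i\ne0$ of $I^{z_i}$.

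Let $r_n\to\infty$ slowly, with $\varepsilon_nr_n\to0$. Cut $u_n$ around $\bigcup_iB_{r_n}(y_{n,i})$ with width $r_n$. Then $u_n=\sum_iv_{n,i}+w_n$, where $v_{n,i}$ vanishes outside $B_{2r_n}(y_{n,i})$ and $v_{n,i}(\cdot+y_{n,i})\to U_i$ in $W^{1,p}(\mathbb R^N)$. By Corollary 3.2 and (25),

$$I_{\varepsilon_n}(w_n)\le c-\sum_iI^{z_i}(U_i)+o(1)\le o(1),$$

$$G_{\varepsilon_n}(w_n)=G_{\varepsilon_n}(u_n)-\sum_iG^{z_i}(U_i)+o(1)\le Cd+o(1).$$

Adding these, $A_{\varepsilon_n}(w_n)\le Cd+o(1)\le a_0$ for large $n$. By (17) and the first inequality,

$$\kappa\|w_n\|^p+\sum_i\big(I^{z_i}(U_i)-c_i\big)\le o(1).$$

Thus $\|w_n\|\to0$ and $I^{z_i}(U_i)=c_i$ for every $i$. Corollary 3.2 gives $z_i\in\mathscr M_i$ and $G^{z_i}(U_i)=b_i$, and (26) follows. For large $n$, $v_{n,i}$ is then supported in $(\Lambda_i/\varepsilon_n)\setminus O_{\varepsilon_n}$. Hence $G_{\varepsilon_n,i}(u_n)\to b_i$ and $\|u_n\|_{O_{\varepsilon_n}}\to0$. □

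**Proposition 4.3.** *For every small $\delta>0$ there is $\varepsilon_\delta>0$ such that, for $\varepsilon<\varepsilon_\delta$, $I_\varepsilon$ has a critical point $u\in\mathscr N_\varepsilon$ with $I_\varepsilon(u)\le c+\delta$.*

*Proof.* Step I. We construct a $k$-dimensional surface in $\mathscr N_\varepsilon$. By Lemma 4.2 there is $\mu\in(0,1)$ such that, for $\varepsilon<\mu$,

$$d\le\rho_\varepsilon(u)\le2d,\quad I_\varepsilon(u)\le c+\mu\quad\Longrightarrow\quad\|I_\varepsilon'(u)\|_*>\mu.\tag{27}$$

Let $P=\prod_i[b_i-d/2,\,b_i+d/2]$. Take any $\delta\in(0,\mu)$ so small that

$$3\delta L<\mu d,\qquad\max_{t\in\partial P}\sum_ih_i(t_i)<c-2\delta.$$

By density and dilation there are $\varphi_i\in C_c^\infty(\mathbb R^N)$ with $G^{x_i}(\varphi_i)=1$ and $A^{x_i}(\varphi_i)$ as close to $S_{x_i}$ as we wish. For $t\in P$ put

$$\Gamma(t)(y):=\sum_i\varphi_i\big(t_i^{-1/N}(y-x_i/\varepsilon)\big).$$

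For small $\varepsilon$, $\Gamma$ is a continuous map into $X_\varepsilon$ and $\Gamma(t)$ vanishes on $O_\varepsilon$. As $\varepsilon\to0$, uniformly on $P$,

$$G_{\varepsilon,i}(\Gamma(t))\to t_i,\qquad I_\varepsilon(\Gamma(t))\to\sum_i\big(A^{x_i}(\varphi_i)\,t_i^\tau-t_i\big).$$

We can therefore choose first the $\varphi_i$ and then $\varepsilon_\delta<\mu$ so that, for $\varepsilon<\varepsilon_\delta$,

$$\begin{gathered}\rho_\varepsilon\circ\Gamma<d\ \text{ and }\ I_\varepsilon\circ\Gamma<c+\delta\ \text{ on }P,\qquad I_\varepsilon\circ\Gamma<c-2\delta\ \text{ on }\partial P,\\ \pm\big(G_{\varepsilon,i}(\Gamma(t))-b_i\big)>0\quad\text{when }t_i=b_i\pm d/2.\end{gathered}\tag{28}$$

We also require $C\varepsilon_\delta<\delta$, with $C$ as in Lemma 4.1. Fix $\varepsilon<\varepsilon_\delta$.

Step II. We claim that $\inf_Z\|I_\varepsilon'\|_*=0$, where $Z:=\{u\in\mathscr N_\varepsilon:|I_\varepsilon(u)-c|\le\delta\}$. Suppose instead that $\|I_\varepsilon'\|_*>\mu'$ on $Z$, with $0<\mu'\le\mu$.

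For each $u\in Z$ choose a bounded $\varphi_u$ with $\|\varphi_u\|\le1$ and an open neighbourhood $\mathscr U_u\subset\{I_\varepsilon>c-2\delta\}$ of $u$, as follows.

- If $\rho_\varepsilon(u)\ge d$, we require $I_\varepsilon'(\cdot)\varphi_u<-\mu$ on $\mathscr U_u$. This is possible by (27).
- If $\rho_\varepsilon(u)<d$, we require $I_\varepsilon'(\cdot)\varphi_u<-\mu'$ and $\rho_\varepsilon<d$ on $\mathscr U_u$.

Assign the zero vector to the open set $X_\varepsilon\setminus Z$. Gluing these vectors by a locally finite, locally Lipschitz partition of unity gives a vector field $Y$ on $X_\varepsilon$. It satisfies $\|Y\|\le1$, it vanishes on $\{I_\varepsilon\le c-2\delta\}$, and

$$I_\varepsilon'(u)Y(u)\le\begin{cases}0&\text{for all }u,\\-\mu'&\text{if }u\in Z,\\-\mu\|Y(u)\|&\text{if }\rho_\varepsilon(u)\ge d.\end{cases}\tag{29}$$

The flow of $Y$ is global and continuous. Locally in time, a trajectory moves in a finite-dimensional affine space whose directions are bounded functions. On such a space $I_\varepsilon$ is $C^1$, so the chain rule applies.

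Consider a trajectory starting from a point of $\Gamma(P)$. It loses at most $3\delta$ of energy, because $Y=0$ on $\{I_\varepsilon\le c-2\delta\}$. To pass from $\rho_\varepsilon=d$ to $\rho_\varepsilon=2d$, it would have to cover a length at least $d/L$ within $\{d\le\rho_\varepsilon\le2d\}$. By (29) this would cost at least $\mu d/L>3\delta$. So the trajectory stays in $\mathscr N_\varepsilon$. It then lies in $Z$ as long as its energy is at least $c-\delta$, and so at time $2\delta/\mu'$ its energy is less than $c-\delta$.

We obtain a continuous map $\widetilde\Gamma:P\to\mathscr N_\varepsilon$ with $I_\varepsilon\circ\widetilde\Gamma<c-\delta$ on $P$ and $\widetilde\Gamma=\Gamma$ on $\partial P$. By (28) and Theorem 6.2, there is $t\in P$ with $G_{\varepsilon,i}(\widetilde\Gamma(t))=b_i$ for all $i$. This contradicts Lemma 4.1.

Step III. Take $u_n\in Z$ with $\|I_\varepsilon'(u_n)\|_*\to0$. By Lemma 2.3, a subsequence converges in $W^{1,p}_{\rm loc}(\mathbb R^N)$ to a critical point $u$. The compactness of the $\Lambda_i$ and Fatou's lemma give $\rho_\varepsilon(u)\le2d$.

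Cutting around slowly growing balls, write $u_n=v_n+w_n$ with $v_n\to u$ in $X_\varepsilon$. For large $n$ we have $\|w_n\|^p\le C\|u_n\|_{O_\varepsilon}^p\le Cd$, so $I_\varepsilon(w_n)\ge0$ by (17). Hence $I_\varepsilon(u)\le\liminf I_\varepsilon(u_n)\le c+\delta$. □

## 5. Proofs of the main results

**Proof of Theorem 1.2.** Letting $\delta\to0$ slowly with $\varepsilon$ in Proposition 4.3, we obtain for all small $\varepsilon$ critical points $v_\varepsilon\in\mathscr N_\varepsilon$ with $\limsup_{\varepsilon\to0}I_\varepsilon(v_\varepsilon)\le c$. They are nonzero because $G_{\varepsilon,i}(v_\varepsilon)>0$.

Put $u_\varepsilon(x)=v_\varepsilon(x/\varepsilon)$. By homogeneity and Lemma 2.2, $u_\varepsilon$ is a positive, locally Hölder continuous weak solution of $(P_\varepsilon)$. By (19) and (25), $u_\varepsilon<\sigma'$ with $\sigma'$ independent of $\varepsilon$. Under (13), Theorem 6.1(c) gives $u_\varepsilon\in C^{1,\beta}_{\rm loc}(\Omega)$. For $\varepsilon\le1$ we have $\|u_\varepsilon\|_{W_V}^p\le C_0^p\,\varepsilon^{N-p}$, which proves (d).

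Let $x_{\varepsilon,i}$ be a maximum point of $u_\varepsilon$ on $\Lambda_i$. By (5) there is $\sigma>0$ such that $F(s)\le\alpha s^p/p$ on $[0,\sigma]$. Since $G_{\varepsilon,i}(v_\varepsilon)>0$, we must have $u_\varepsilon(x_{\varepsilon,i})>\sigma$.

It remains to prove the limits in (b) and (c). It suffices to do so along a subsequence of an arbitrary sequence $\varepsilon_n\to0$. By Lemma 4.2 we may thus assume that $v_{\varepsilon_n}$ satisfies (26). Together with (19), this shows that

$$v_{\varepsilon_n}(y_n)\to0\quad\text{whenever}\quad\min_l|y_n-y_{n,l}|\to\infty,\tag{30}$$

and likewise along subsequences. Hence $x_{\varepsilon_n,i}/\varepsilon_n$ stays at bounded distance from $\{y_{n,1},\dots,y_{n,k}\}$. Since the wells are disjoint and compact, it stays at bounded distance from $y_{n,i}$. So $x_{\varepsilon_n,i}\to z_i\in\mathscr M_i$, which completes (b).

Finally, if $x_n'\in\Omega\setminus\bigcup_iB_r(x_{\varepsilon_n,i})$, then $\min_i|x_n'/\varepsilon_n-y_{n,i}|\to\infty$. By (30), $u_{\varepsilon_n}(x_n')\to0$. This proves (c). □

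**Proof of Theorem 1.1.** Take $j=|\xi|^p/p$ and $f(s)=s^{q-1}$. Then (5) holds with any exponent in $(q,p^*)$ in place of $q$, and (6) holds with $\vartheta=q$. Conditions (7)–(10), (12) and (13) are clear. Since $j$ does not depend on $s$, Theorem 1.2 applies without (11). □

**Remark 5.1.** Under (13), hypothesis (11) can be omitted even when $j$ depends on $s$. Indeed, the critical points of $I^z$ are then locally Lipschitz. By [10], identity (23) holds for locally Lipschitz solutions whenever the Lagrangian is $C^1$ and strictly convex in $\xi$. This gives (22), and the rest of the proof is unchanged.

## 6. Appendix. Classical tools and an example

We have quoted the following regularity results. For (a) see [22] and [21, Chapter 7], for (b) see [24], and for (c) see [12, 23].

**Theorem 6.1.** *In (a) and (b), let $0\le u\in W^{1,p}(B_2)$, and let $\mathcal A$ be a measurable vector field with $\mathcal A\cdot Du\ge\lambda|Du|^p$ and $|\mathcal A|\le\lambda^{-1}|Du|^{p-1}$ for some $\lambda>0$.*

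*(a) If $-\operatorname{div}\mathcal A\le b\,u^{p-1}$ weakly, with $b\in L^r(B_2)$ and $r>N/p$, then $\|u\|_{L^\infty(B_1)}\le C\|u\|_{L^p(B_2)}$. The constant depends only on $N,p,\lambda,r$ and a bound for $\|b\|_{L^r(B_2)}$.*

*(b) If $u$ is bounded and $\operatorname{div}\mathcal A$ is a function with $|\operatorname{div}\mathcal A|\le C(|Du|^p+u^{p-1})$, then $u$ is locally Hölder continuous, and it is either positive or identically zero.*

*(c) Under (7) and (13), every bounded weak solution of $(P_\varepsilon)$ belongs to $C^{1,\beta}_{\rm loc}(\Omega)$ for some $\beta\in(0,1)$.*

The only topological tool is the Poincaré–Miranda form of Brouwer's theorem [20].

**Theorem 6.2.** *Let $g:\prod_{i=1}^k[t_i^-,t_i^+]\to\mathbb R^k$ be continuous, with $\pm g_i(t)\ge0$ whenever $t_i=t_i^\pm$. Then $g$ has a zero.*

We end by showing that (1), (2) and (5)–(12) alone do not give $C^{1,\beta}$ solutions.

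**Example 6.3.** Take $p=2$, $\Omega=\mathbb R^N$, $V=1+|x|^2$, $k=1$, $\Lambda_1=\overline{B_1}$, and let $f$ be a superlinear subcritical power. Write $x=(t,x')$ and set $j=a(t)|\xi|^2/2$. Here $a:\mathbb R\to[1,2]$ is continuous, $a(0)=1$, and $a$ is Hölder continuous on no interval. Then (1), (2) and (5)–(12) hold, the uniqueness in (11) being the classical result [18].

Suppose that $u\in W_V(\mathbb R^N)\cap C^{1,\beta}_{\rm loc}$ solves $(P_\varepsilon)$. For $\psi\in C_c^\infty(\mathbb R^{N-1})$ put $w(t)=\int u(t,x')\psi(x')\,dx'$. The equation shows that $(aw')'$ is continuous, while $w'$ is locally Hölder continuous. So $a=(aw')/w'$ would be Hölder continuous near any point where $w'\ne0$. Hence $w'\equiv0$ for every $\psi$, and $u$ does not depend on $t$. This is impossible for a positive function in $L^2(\mathbb R^N)$.
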